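\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\cale{{\mathcal E}}
\def\calf{{\mathcal F}}
\def\calj{{\mathcal J}}
\def\calk{{\mathcal K}}
\def\call{{\mathcal L}}
\def\calo{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[CSC Sasaki metrics over numerical products]{Constant Scalar Curvature Sasaki Metrics over Numerical Products}
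\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Huang, Legendre and T{\o}nnesen-Friedman found a constant scalar curvature (CSC) ray in the Sasaki--Reeb cone of the Boothby--Wang manifold over $\bbp(E_0\oplus E_\infty)\to N$, when $N$ is a local product of nonnegative CSC K\"ahler metrics and the polarization is admissible. We prove that the local product structure and admissibility can be replaced by a condition on cohomology classes. The base may then be irreducible, and the equation need not reduce to an ODE. For instance, the theorem holds for every polarization when $N$ is a K3 surface without smooth rational curves. For fiber joins over an arbitrary K3 surface our condition is sharp: when it fails, all high powers of the two line bundles give Sasaki--Reeb cones with no CSC ray. In an appendix we show that the theorem does not extend to three summands.
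\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A polarized manifold $(X,\call)$ with no constant scalar curvature K\"ahler (CSCK) metric may still have a CSC Sasaki metric on its Boothby--Wang bundle, since the Reeb vector field can move in the Sasaki--Reeb cone. The Futaki invariant always vanishes somewhere in this cone \cite{BHL18}. The difficulty is to decide whether such a Reeb vector field is stable.

Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite[Theorem 3.1]{BHLT22} proved that a CSC ray exists when $X=\bbp(E_0\oplus E_\infty)\to N$, the two bundles are projectively flat, $N$ is a local product of nonnegative CSCK metrics, and the bundle and its polarization are admissible in the sense of \cite{ACGT08}. Every polarization of $X$ determines two K\"ahler classes $\Omega_0,\Omega_\infty$ on $N$, see \eqref{classes}. Admissibility requires both to be combinations of the K\"ahler forms of the local factors. If $N$ is irreducible, it forces the two classes to be proportional.

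We show that only a cohomological consequence of the product structure is needed. Call $(N,\Omega_0,\Omega_\infty)$ a \emph{numerical product} if $\Omega_0$ and $\Omega_\infty$ are positive combinations of nef classes $\alpha_1,\dots,\alpha_I$ with
\[
\alpha_a^{d_a+1}=0,\qquad d_1+\dots+d_I=\dim_\bbc N .
\]
Call it \emph{nonnegative} if $c_1(N)\cdot\alpha_a^{d_a-1}\prod_{b\ne a}\alpha_b^{d_b}\ge0$ for all $a$. Our main result is the following.

\begin{theorem}[see Theorem \ref{main}]\label{intromain}
Let $E_0,E_\infty$ be projectively flat Hermitian holomorphic vector bundles over a compact K\"ahler manifold $N$, and let $\call$ be an ample line bundle on $\bbp(E_0\oplus E_\infty)$. Suppose that $(N,\Omega_0,\Omega_\infty)$ is a nonnegative numerical product, and that each class on the segment $[\Omega_0,\Omega_\infty]$ contains a CSCK metric. Then the Sasaki--Reeb cone of the Boothby--Wang manifold of $\call$ has a (possibly irregular) CSC ray, up to isotopy.
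\end{theorem}

This contains \cite[Theorem 3.1]{BHLT22}, see Remark \ref{contains}. The classes $\alpha_a$ may be irrational, and they need not come from fibrations or from parallel forms. If $c_1(N)=0$, then being a numerical product is the only hypothesis on $N$ and $\call$. We obtain a CSC ray for \emph{every} polarization when $N$ is a K3 surface without smooth rational curves, a hyperk\"ahler manifold whose ample cone is its positive cone, or a Calabi--Yau double cover, of dimension at least three, of a product of projective spaces.

One would like to go further and drop the product hypothesis altogether, or allow more summands. We show that neither is possible.

\begin{itemize}
\item {\bf Theorem \ref{K3}.} {\it Let $L_0,L_\infty$ be ample line bundles on a K3 surface $N$. The sphere bundle of $L_0^{-n}\oplus L_\infty^{-n}$ has a CSC ray for all $n\ge1$ if $(N,c_1(L_0),c_1(L_\infty))$ is a numerical product. Otherwise it has no CSC ray for any large $n$.}
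\item {\bf Theorem \ref{three}.} {\it There is a polarized bundle $\bbp(E_0\oplus E_1\oplus E_2)$ over a product of two nonnegative K\"ahler--Einstein manifolds whose Sasaki--Reeb cone has no CSC ray.}
\end{itemize}

That the sign hypothesis cannot simply be omitted was already shown in \cite{BHLT22}. We do not know the optimal condition on the two classes when $\dim_\bbc N\ge3$.

The theorem of \cite{BHLT22} was applied to strongly admissible fiber joins in \cite{BT23}, and further cases over products of curves are treated in \cite{BT26}. These works use the Calabi ansatz, which requires the two K\"ahler forms on $N$ to have constant relative eigenvalues \cite{HS02}. The fibrations of \cite{Jub21,AJL23} also lie over products. Without an ansatz, \cite{ALP26} produces CSC rays on the join of an extremal Sasaki manifold with a sphere of large dimension, and \cite{JP26} characterizes extremal Sasaki manifolds by a stability condition.

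Our proof estimates the K-energy directly and then applies the Sasaki version, due to He \cite{He18}, of the work of Chen and Cheng \cite{CC21}. A Legendre transform along the fibers turns a Sasaki potential into a path of K\"ahler potentials $\varphi_z$ on $N$, with varying K\"ahler class. Up to a logarithmic error, the K-energy is at least the integral of the K-energies of the $\varphi_z$ plus a linear functional of their Monge--Amp\`ere energies $e(z)$. That functional has the right sign when $e$ is concave. The new point is that $e$ is almost concave on a numerical product, because suitable Okounkov bodies are almost products of simplices.

\section{Sasaki geometry over projective bundles}

\subsection{Brief review of CSC Sasaki structures}
We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\Ric(\omega)=-dd^c\log\det\omega$, $S(\omega)=\tr_\omega\Ric(\omega)$ and $\Delta_\omega=\tr_\omega dd^c$. Thus $S$ is a fixed positive multiple of the scalar curvature.

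Let $(X,\call)$ be a polarized manifold of dimension $m$, and let $Y$ be the complement of the zero section in $\call^{-1}$. For $\xi$ in the Sasaki--Reeb cone, a \emph{radial potential} is a strictly plurisubharmonic $\xi$-invariant function $\Phi>0$ on $Y$ which is homogeneous under the flow of $-J\xi$. It defines a Sasaki structure on the Boothby--Wang manifold with transverse K\"ahler form $\omega=dd^c\log\Phi$, up to a constant factor; see \cite{ACL21}. The ray of $\xi$ is \emph{CSC (up to isotopy)} if $S(\omega)$ is constant for some $\Phi$.

Let $\bar S$ be the average of $S(\omega)$, and fix one such transverse K\"ahler form $\chi$. The K-energy $\calk$ and the functional $\calj$ are defined by their variations
\[
\dot\calk=-\int(\log\Phi)^{\textstyle\cdot}\,(S(\omega)-\bar S)\,dv_\omega,\qquad
\dot\calj=\int(\log\Phi)^{\textstyle\cdot}\,(\tr_\omega\chi-m)\,dv_\omega ,
\]
with $\calj(\chi)=0$. Then $\calj\ge0$ is a positive multiple of Aubin's functional $I-J$. We use two known results.

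\begin{theorem}[\cite{vC15}]\label{lower}
If the ray of $\xi$ is CSC, then $\calk$ is bounded below.
\end{theorem}

The second concerns Chen's continuity path
\begin{equation}\label{path}
\tau\,(S(\omega)-\bar S)=(1-\tau)(\tr_\omega\chi-m),\qquad 0<\tau<1 .
\end{equation}
It lists the steps by which He proves that properness of $\calk$ modulo automorphisms implies existence. They are the transverse versions of the steps in \cite{CC21}.

\begin{theorem}[\cite{He18,HL21}]\label{He}
Let $G$ be the identity component of the group of biholomorphisms of $Y$ preserving $\xi$.
\begin{enumerate}
\item A solution of \eqref{path} minimizes $\tau\calk+(1-\tau)\calj$. The linearization of \eqref{path} at a solution is invertible modulo constants.
\item If $\omega_j$ solve \eqref{path} at $\tau_j\to\tau\in(0,1)$ and $\calj(\omega_j)$ is bounded, then a subsequence converges smoothly to a solution at $\tau$.
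\item Suppose that $\calk$ is bounded below, that $\omega_j$ solve \eqref{path} at $\tau_j\nearrow1$, and that $\calj(g_j^*\omega_j)$ is bounded for some $g_j\in G$. Then the ray of $\xi$ is CSC.
\end{enumerate}
\end{theorem}

\subsection{Projective bundles and numerical products}
Let $N$ be a compact connected K\"ahler manifold of dimension $d\ge1$. Let $E_0,E_\infty$ be projectively flat Hermitian holomorphic bundles of ranks $r_0,r_\infty$, and let $X=\bbp(E_0\oplus E_\infty)$ be the bundle of lines, with projection $\pi$. An ample line bundle on $X$ has the form $\call=\calo(k)\otimes\pi^*A$ with $k\ge1$. We set
\begin{equation}\label{classes}
\Omega_i=\frac{c_1(A)}{k}-\frac{c_1(E_i)}{r_i},\qquad i=0,\infty .
\end{equation}
These rational classes are K\"ahler, since $r_ik^{r_i}\Omega_i$ is the fiber integral of $c_1(\call)^{r_i}$ over $\bbp(E_i)$.

\begin{definition}\label{numprod}
The triple $(N,\Omega_0,\Omega_\infty)$ is a {\bf numerical product} if there are nef classes $\alpha_1,\dots,\alpha_I\in H^{1,1}(N,\bbr)$, positive integers $d_a$ with sum $d$, and real numbers $\lambda_{ai}>0$ such that
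\[
\alpha_a^{d_a+1}=0,\qquad \Omega_i=\sum_a\lambda_{ai}\alpha_a .
\]
Put $\alpha^{(a)}=\alpha_a^{d_a-1}\prod_{b\ne a}\alpha_b^{d_b}$ and $s_a=c_1(N)\cdot\alpha^{(a)}/\prod_b\alpha_b^{d_b}$. The numerical product is {\bf nonnegative} if all $s_a\ge0$.
\end{definition}

For $\Omega=\sum\lambda_a\alpha_a$ with all $\lambda_a>0$, the multinomial formula gives
\begin{equation}\label{volume}
\frac{\Omega^d}{d!}=\prod_a\frac{(\lambda_a\alpha_a)^{d_a}}{d_a!},\qquad
\frac{\Omega^{d-1}}{(d-1)!}=\Big(\prod_b\frac{\lambda_b^{d_b}}{d_b!}\Big)\sum_a\frac{d_a}{\lambda_a}\,\alpha^{(a)} .
\end{equation}
In particular $\prod\alpha_b^{d_b}>0$, and the average scalar curvature of $\Omega$ is $\sum_a d_as_a/\lambda_a$.

\begin{remark}\label{contains}
Suppose that $N$ is a local product of nonnegative CSCK metrics of dimensions $d_a$. Their K\"ahler forms are closed semipositive forms of rank $d_a$ on $N$. So their classes $\alpha_a$ are nef, $\alpha_a^{d_a+1}=0$, and $s_a\ge0$. Every positive combination of these forms is CSCK, and for an admissible polarization $\Omega_0$ and $\Omega_\infty$ are such combinations. Hence the hypotheses of \cite[Theorem 3.1]{BHLT22} imply those of Theorem \ref{intromain}.
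\end{remark}

\subsection{Compatible potentials and their K-energy}\label{compat}
In this subsection no product structure is assumed. Fix K\"ahler forms $\theta_i\in\Omega_i$. Over a ball $U\subset N$, the cone $Y$ is the quotient by $\bbz_k$ of $(E_0\oplus E_\infty)\otimes A^{-1/k}$ minus its zero section. Fix a metric on $A$. After conformal changes of the metrics on the $E_i$, there are linear holomorphic fiber coordinates $v_i\in\bbc^{r_i}$ in which the squared norms are
\[
\rho_i=e^{\psi_i}|v_i|^2,\qquad dd^c\psi_i=\theta_i .
\]
The $\rho_i$ are global functions on $Y$. The group $U(r_0)\times U(r_\infty)$ acts holomorphically on $Y|_U$, and the actions in two charts differ by a conjugation. A function invariant under these local actions will be called \emph{compatible}. It is a function of $y\in N$ and of $\rho_0,\rho_\infty$.

The rotations of the two summands with speeds $\xi=(\xi_0,\xi_\infty)\in\bbr_{>0}^2$ form a two-dimensional subcone of the Sasaki--Reeb cone. Fix such a $\xi$. A compatible radial potential for its ray can be written
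\[
\log\Phi=\frac{\log\rho_0}{\xi_0}+h(y,t),\qquad t=\frac{\log\rho_\infty}{\xi_\infty}-\frac{\log\rho_0}{\xi_0},
\]
with $h$ strictly convex in $t$. Put $z=\partial_th\in(0,1)$, and write the Legendre transform of $h$ as
\[
u(y,z)=zt-h=u_*(z)-\varphi_z(y),\qquad u_*=\frac{z\log z}{\xi_\infty}+\frac{(1-z)\log(1-z)}{\xi_0}.
\]
Primes will denote derivatives in $z$. On $N$ set
\[
\vartheta_z=\frac{1-z}{\xi_0}\theta_0+\frac{z}{\xi_\infty}\theta_\infty,\qquad \omega_z=\vartheta_z+dd^c\varphi_z .
\]
Completing the square in $dd^ch$ gives
\begin{equation}\label{transverse}
\omega=\omega_z+\frac{1-z}{\xi_0}dd^c\log|v_0|^2+\frac z{\xi_\infty}dd^c\log|v_\infty|^2+u''\,dz\wedge d^cz .
\end{equation}
Near $v_\infty=0$, the function $h$ is smooth in $y$ and $\varrho=e^{\xi_\infty t}$, with $\partial_\varrho h>0$. Hence $z/\varrho$ is smooth and positive, and $\varphi$ is smooth up to $z=0$. This argument can be reversed, and the same holds at $z=1$. So compatible radial potentials correspond to the functions $\varphi\in C^\infty(N\times[0,1])$ such that
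\[
\omega_z>0\quad\text{and}\quad z(1-z)u''>0\qquad\text{on }N\times[0,1].
\]
We call these $\varphi$ \emph{compatible potentials}; one of them is $\varphi=0$. The function $\Theta=1/u''$ vanishes at $z=0,1$, where $\Theta'$ equals $\xi_\infty$ and $-\xi_0$ respectively.

Let $V(z)=\int_N\vartheta_z^d$, and let $s(z)$ be the average scalar curvature of $[\vartheta_z]$. Put
\[
w=z^{r_\infty-1}(1-z)^{r_0-1},\qquad p=wV,\qquad
\sigma=s+\frac{r_\infty(r_\infty-1)\xi_\infty}{z}+\frac{r_0(r_0-1)\xi_0}{1-z}.
\]
By \eqref{transverse}, $dv_\omega$ pushes forward to a constant multiple of $w\,\omega_z^d\,dz$, and we normalize the constant to be $1$. On functions of $(y,z)$ the Laplacian is $\Delta_{\omega_z}f+(w\Theta f'\omega_z^d)'/(w\omega_z^d)$. The Ricci form is $\sum r_i\,dd^c\log|v_i|^2-dd^c\log(w\Theta\det\omega_z)$. Taking its trace, we get
\begin{equation}\label{scal}
S(\omega)=\big(S(\omega_z)-s\big)+\sigma-\Delta_{\omega_z}\log\Theta-\frac{(w\Theta\,\omega_z^d)''}{w\,\omega_z^d}.
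\end{equation}
For $f\in C^0[0,1]$ define
\begin{equation}\label{DF}
\calf_\xi(f)=\xi_\infty p(0)f(0)+\xi_0p(1)f(1)+\int_0^1f\,(\sigma-\bar S)\,p\,dz .
\end{equation}
Integrating \eqref{scal} shows that $\calf_\xi(1)=0$, which determines $\bar S$. The number $\calf_\xi(z)$ is the Sasaki--Futaki invariant in the direction of the subcone.

For a continuous $\vartheta_z$-plurisubharmonic function $\psi$ on $N$, let
\[
e_z(\psi)=\frac1{(d+1)V(z)}\sum_{j=0}^d\int_N\psi\,(\vartheta_z+dd^c\psi)^j\wedge\vartheta_z^{d-j}
\]
be its Monge--Amp\`ere energy. Let $\calk_z$ be the K-energy of $(N,\vartheta_z)$, also divided by $V(z)$, with $\calk_z(0)=0$. The next formula is a fibered version of Donaldson's formula for toric manifolds \cite{Don02}.

\begin{proposition}\label{formula}
Normalize $\calk(0)=0$. For a compatible potential $\varphi$, put $e(z)=e_z(\varphi_z)$. Then
\begin{equation}\label{Kformula}
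\calk(\varphi)=\int_0^1\calk_z(\varphi_z)\,p\,dz+\calf_\xi(-e)-\int_0^1\!\!\int_N\log\frac{u''}{u_*''}\;w\,\omega_z^d\,dz .
\end{equation}
\end{proposition}

\begin{proof}
The variation of $\log\Phi$ at a fixed point of $Y$ is $\dot\varphi$, and $V\dot e=\int_N\dot\varphi\,\omega_z^d$. We integrate $S(\omega)-\bar S$ against $-\dot\varphi\,w\,\omega_z^d\,dz$, using \eqref{scal}. The term $S(\omega_z)-s$ gives the variation of the first term of \eqref{Kformula}. The term $\sigma-\bar S$ gives the integral in $\calf_\xi(-\dot e)$. Since $u_*$ does not depend on $y$, the Laplacian term gives $-\iint\log(u''/u_*'')\,w\,(\omega_z^d)^{\textstyle\cdot}\,dz$. After two integrations by parts in $z$, the last term gives the boundary terms of $\calf_\xi(-\dot e)$ together with
\[
\iint\Theta\dot\varphi''\,w\,\omega_z^d\,dz=-\iint(\log u'')^{\textstyle\cdot}\,w\,\omega_z^d\,dz .
\]
So the two sides of \eqref{Kformula} have the same variation. Both vanish at $0$, and the set of compatible potentials is convex.
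\end{proof}

Let $Z$ be a holomorphic vector field on $N$ with a zero. Then there are complex functions $b_i$ on $N$ with $\bar\partial b_i=\bar\partial(Z\psi_i)$, and
\[
Z+\sum_i(b_i-Z\psi_i)\,v_i\cdot\partial_{v_i}
\]
is a global holomorphic vector field on $Y$. Let $\Gamma\subset G$ be the group generated by the flows of all these fields. An element $\gamma\in\Gamma$ covers an automorphism $g$ of $N$ and satisfies $\gamma^*\rho_i=e^{f_i}\rho_i$ with $f_i\in C^\infty(N)$. It acts on compatible potentials by
\begin{equation}\label{action}
(\gamma\cdot\varphi)_z=g^*\varphi_z+\frac{1-z}{\xi_0}f_0+\frac{z}{\xi_\infty}f_\infty .
\end{equation}
Every $g$ in the reduced automorphism group of $N$ occurs. Taking $Z=0$, we can add any affine function of $z$ to $\varphi$. We measure potentials by
\[
D(\varphi)=\max\varphi-\frac{\int_0^1e\,p\,dz}{\int_0^1p\,dz}\ \ge0 .
\]

\begin{proposition}\label{reduction}
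Suppose that $\inf_{\gamma\in\Gamma}D(\gamma\cdot\varphi)\le C(\calk(\varphi)+C)$ for some $C>0$ and all compatible potentials $\varphi$. Then the ray of $\xi$ is CSC.
\end{proposition}

\begin{proof}
As in \cite{Jub21,AJL23}, we run the continuity method among compatible metrics, starting it as in \cite{Has19}. Averaging over the local unitary actions is a globally defined projection onto compatible functions. It commutes with the Laplacian of a compatible metric, and with the linearization of \eqref{path} when $\omega$ and $\chi$ are compatible.

Take a compatible $\omega$ and solve $\Delta_\omega f=S(\omega)-\bar S$. Then $f$ is compatible. For small $\tau_0>0$ the form $\chi=\omega+\frac{\tau_0}{1-\tau_0}dd^cf$ is positive, and with this $\chi$ the metric $\omega$ solves \eqref{path} at $\tau_0$. By Theorem \ref{He}(1) and the implicit function theorem, the set of $\tau\in[\tau_0,1)$ with a compatible solution $\omega^\tau$ is open. Moreover
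\[
\tau\calk(\omega^\tau)+(1-\tau)\calj(\omega^\tau)\le\tau\calk(\chi).
\]
Since $\calk(\omega^\tau)\ge-C$, part (2) shows that this set is also closed. The minimum of $\tau\calk+(1-\tau)\calj$ over all potentials is therefore at least $-C$ for all $\tau\in[\tau_0,1)$. Letting $\tau\to1$, we see that $\calk$ is bounded below on all potentials.

Finally $\calk(\omega^\tau)\le\calk(\chi)$, so $D$ is bounded on suitable $\Gamma$-translates of the $\omega^\tau$. Let $\Phi_*$ correspond to $\varphi=0$. The two terms of $D(\varphi)$ are the maximum and the normalized Monge--Amp\`ere energy of $\log(\Phi/\Phi_*)$. Hence a bound on $D$ gives a bound on $\calj$, and part (3) applies.
\end{proof}

\section{Existence and non-existence}

\subsection{Sufficient conditions for a CSC ray}

\begin{theorem}\label{main}
Suppose that $(N,\Omega_0,\Omega_\infty)$ is a nonnegative numerical product, and that each class in $[\Omega_0,\Omega_\infty]$ contains a CSCK metric. Then there is $\xi\in\bbr^2_{>0}$ with $\calf_\xi(z)=0$, and the ray of every such $\xi$ is CSC.
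\end{theorem}

We deduce this from a criterion which allows the $s_a$ to have any sign. Define the polynomial
\[
F_\xi(x)=\calf_\xi\big((x-z)_+\big)=\xi_\infty p(0)\,x+\int_0^x(x-z)(\sigma-\bar S)\,p\,dz .
\]
It plays the role of the weighted extremal polynomial of \cite{ACL21,BHLT22}.

\begin{theorem}\label{criterion}
Suppose that $(N,\Omega_0,\Omega_\infty)$ is a numerical product, and that each class in $[\Omega_0,\Omega_\infty]$ contains a CSCK metric. If $\calf_\xi(z)=0$ and $F_\xi>0$ on $(0,1)$, then the ray of $\xi$ is CSC.
\end{theorem}

If $\calf_\xi(z)=0$, then also $F_\xi(x)=\calf_\xi((z-x)_+)$. From the two expressions we read off, for all ranks,
\begin{equation}\label{ends}
F_\xi(x)\sim\xi_\infty\,x\,p(x)\quad(x\to0),\qquad F_\xi(x)\sim\xi_0(1-x)\,p(x)\quad(x\to1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{criterion}]
Let $\xi_0=1$ and $\xi_\infty\to\infty$. Then $p$ tends to a positive multiple $\tilde p$ of $w\,(1-z)^d$, and $sp$ stays bounded. The measure
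\[
\xi_\infty^{-1}\big(\xi_\infty p(0)\delta_0+\xi_0p(1)\delta_1+\sigma p\,dz\big)
\]
tends to a positive multiple of $\delta_0$ if $r_\infty=1$, and of $\tilde p\,dz/z$ otherwise. In both cases the barycenter of the limit lies strictly to the left of that of $\tilde p\,dz$. Hence $\calf_\xi(z)<0$ when $\xi_\infty/\xi_0$ is large. By symmetry $\calf_\xi(z)=-\calf_\xi(1-z)>0$ when it is small. So $\calf_\xi(z)$ has a zero.

At a zero, positivity of $F_\xi$ follows as in the admissible case \cite[Proposition 11]{ACGT08}. The function $s$ equals $\sum d_as_a/\lambda_a(z)$, where
\begin{equation}\label{lambda}
\lambda_a(z)=(1-z)\lambda_{a0}/\xi_0+z\lambda_{a\infty}/\xi_\infty>0 .
\end{equation}
Thus $\sigma$ is convex, and $F_\xi''=(\sigma-\bar S)p$ is negative on a connected subset of $(0,1)$. By \eqref{ends}, $F_\xi$ vanishes at $0$ and $1$ and is positive near them. If $F_\xi\le0$ at an interior point, the mean value theorem would give three successive points at which $F_\xi''$ is negative, positive and negative. This is impossible.
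\end{proof}

\subsection{Almost concavity of the Monge--Amp\`ere energy}
In this subsection and the next, $\xi$ is fixed and $(N,\Omega_0,\Omega_\infty)$ is a numerical product. Constants do not depend on the potentials or on the points of $[0,1]$.

\begin{proposition}\label{concave}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $z=(1-\beta)z_1+\beta z_2$ with $z_1,z_2,\beta\in[0,1]$. Let $\psi,\psi_1,\psi_2\le0$ be continuous, and plurisubharmonic with respect to $\vartheta_z,\vartheta_{z_1},\vartheta_{z_2}$ respectively. If $\psi\ge(1-\beta)\psi_1+\beta\psi_2$, then
\[
e_z(\psi)\ \ge\ (1+\eps)\big((1-\beta)e_{z_1}(\psi_1)+\beta e_{z_2}(\psi_2)\big)-\eps\|\psi\|_\infty-C_\eps .
\]
\end{proposition}

We recall what we need from \cite{LM09,WN14}. Fix holomorphic coordinates $\zeta$ centered at a point of $N$. In a local frame, a nonzero section of a line bundle has a lexicographically smallest Taylor exponent $\nu$. The Okounkov body $\Delta(L)\subset\bbr^d$ of an ample $\bbq$-line bundle $L$ is the closed convex hull of the points $\nu/n$ arising from sections of $L^n$. It contains $0$, has volume $L^d/d!$, and satisfies $\Delta(L)+\Delta(L')\subset\Delta(L\otimes L')$.

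Give $L$ a metric of positive curvature, and let $\psi\in C^0(N)$. The \emph{Chebyshev transform} of Witt Nystr\"om is the finite convex function on the interior of $\Delta(L)$ given by
\[
c_L[\psi](q)=\lim_{n\to\infty,\ \nu/n\to q}\ \frac1n\inf\Big\{\log\max_N|f|^2e^{-n\psi}\ :\ f\in H^0(L^n),\ f=\zeta^\nu+\text{higher terms}\Big\}.
\]
It is decreasing in $\psi$, and $c_L[\psi+a]=c_L[\psi]-a$ for $a\in\bbr$. Multiplication of sections gives, for product metrics and frames,
\begin{equation}\label{subadd}
c_{L\otimes L'}[\psi+\psi'](q+q')\le c_L[\psi](q)+c_{L'}[\psi'](q').
\end{equation}
The main theorem of \cite{WN14} says that, if $\psi$ is plurisubharmonic with respect to the curvature form, then its normalized Monge--Amp\`ere energy is the average of $c_L[0]-c_L[\psi]$ over $\Delta(L)$.

\begin{proof}[Proof of Proposition \ref{concave}]
For $x=(x_0,x_\infty)\in\bbr_{\ge0}^2\setminus\{0\}$ put $\Omega_x=x_0\Omega_0+x_\infty\Omega_\infty$, and let $e_x$ be the normalized energy relative to $x_0\theta_0+x_\infty\theta_\infty$. Fix metrized $\bbq$-line bundles with curvatures $\theta_0,\theta_\infty$. For rational $x$, write $\Delta_x$ and $c_x$ for the body and the transform of the corresponding combination of them.

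\emph{Step 1: the $\alpha_a$ may be taken in the real N\'eron--Severi space.} We may assume $d\ge2$. Merge the indices $a$ with the same ratio $\lambda_{a0}:\lambda_{a\infty}$, replacing their classes by $\sum\lambda_{a0}\alpha_a$ and adding their $d_a$. The result is again a numerical product, and the functions $1/(\lambda_{a0}x_0+\lambda_{a\infty}x_\infty)$ are now linearly independent. By \eqref{volume}, each $\alpha^{(a)}$ is a real combination of the rational Hodge classes $\Omega_0^j\Omega_\infty^{d-1-j}$. So is $\Omega_0^{d-2}\alpha_b$, which lies in the span of the $\alpha^{(a)}$. The hard Lefschetz theorem over $\bbq$ shows that $\alpha_b$ is a real combination of rational $(1,1)$-classes. Being nef, it is a limit of ample rational classes.

\emph{Step 2: the bodies are almost products.} Choose positive rational numbers $\mu_{ai}<\lambda_{ai}$ close to $\lambda_{ai}$. The classes $\Omega_i-\sum_a\mu_{ai}\alpha_a$ are ample, since each is the sum of a small multiple of $\Omega_0$ and a nef class. Choose ample $\bbq$-line bundles $H_a$ so close to $\alpha_a$ that the classes $\Omega_i-\sum_a\mu_{ai}H_a$ are still ample.

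Take $l$ such that all $H_a^l$ are very ample. Choose general divisors $B_1,\dots,B_d$, the first $d_1$ in $|H_1^l|$, the next $d_2$ in $|H_2^l|$, and so on. Use their local equations as coordinates at a point of their intersection. The section defining $B_j$ has as its exponent the $j$th basis vector $\mathbf e_j$. On the smooth curve $B_1\cap\dots\cap B_{d-1}$ the bundle $H_I^l$ has degree $b=l^d\prod H_a^{d_a}$. By Riemann--Roch and Serre vanishing, $H_I^{ln}$ therefore has sections on $N$ with exponent $(nb-O(1))\mathbf e_d$. So $b\,\mathbf e_d\in\Delta(H_I^l)$.

It follows that $\Delta(H_a)$ contains a $d_a$-simplex $\Sigma_a$ in the $a$th block of coordinates, and that $\Sigma=\prod\Sigma_a$ has volume $\prod H_a^{d_a}/\prod d_a!$. Let $A_x$ be the linear map that multiplies the $a$th block by $\mu_{a0}x_0+\mu_{a\infty}x_\infty$. Then $A_x\Sigma\subset\Delta_x$, and $A_x$ \emph{is linear in $x$}. Let $K$ be a compact subset of the interior of $\Sigma$ of nearly full volume. By \eqref{volume}, our choices can be made so that
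\begin{equation}\label{fill}
|\Delta_x|\le(1+\eps)\,|A_xK|\qquad\text{for all rational }x .
\end{equation}

\emph{Step 3: averaging over the product.} Put
\[
g_x(\psi)=-\frac1{|K|}\int_Kc_x[\psi](A_xq)\,dq .
\]
This is increasing in $\psi$, homogeneous in $(x,\psi)$, and superadditive in $(x,\psi)$ by \eqref{subadd}. We also have $|g_x(0)|\le C_\eps|x|$. Indeed, the lower bound follows from superadditivity. The upper bound follows from Cauchy's estimate for the coefficient of $\zeta^\nu$ on a fixed polydisc.

Let $\psi\le0$ be plurisubharmonic. The function $c_x[0]-c_x[\psi]$ takes values in $[-\|\psi\|_\infty,0]$. Its average over $\Delta_x$ is $e_x(\psi)$, and its average over $A_xK$ is $g_x(\psi)-g_x(0)$. So \eqref{fill} gives
\[
(1+\eps)\,e_x(\psi)\ \le\ g_x(\psi)-g_x(0)\ \le\ e_x(\psi)+\eps\|\psi\|_\infty .
\]
Now let $x=x'+x''$, and let $\psi\ge\psi'+\psi''$ be nonpositive plurisubharmonic functions for the three forms. Since $g_x(\psi)\ge g_{x'}(\psi')+g_{x''}(\psi'')$, we obtain
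\[
e_x(\psi)\ge(1+\eps)\big(e_{x'}(\psi')+e_{x''}(\psi'')\big)-\eps\|\psi\|_\infty-C_\eps|x| .
\]
This extends to real $x',x''$. To see this, approximate their coordinates from above by rationals; plurisubharmonicity is preserved and the energies converge. The proposition follows because $e_{\beta x}(\beta\psi)=\beta e_x(\psi)$.
\end{proof}

\begin{corollary}\label{affine}
The action of $\Gamma$ changes the function $e(z)=e_z(\varphi_z)$ by affine functions of $z$.
\end{corollary}

\begin{proof}
It suffices to treat one of the flows $\gamma_\tau$ generating $\Gamma$. By the cocycle property of the energy, it changes $e$ by $e_z((\gamma_\tau\cdot0)_z)=\tau b(z)$, for a function $b$ independent of $\tau$ and $\varphi$. By \eqref{action}, $\gamma_\tau\cdot0$ is affine in $z$, and it is bounded by $C|\tau|$. Apply Proposition \ref{concave} to $\gamma_\tau\cdot0-C|\tau|$, divide by $|\tau|$, and let $\tau\to\pm\infty$ and then $\eps\to0$. This shows that $b$ and $-b$ are both concave.
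\end{proof}

\subsection{Properness of the K-energy}

\begin{proof}[Proof of Theorem \ref{criterion}]
We verify the hypothesis of Proposition \ref{reduction}. We begin with three facts.

(a) \emph{There is $C_0$ such that $\calk_z\ge-C_0$ for all $z\in[0,1]$.} By \cite{LS94}, a CSCK metric in $[\vartheta_z]$ deforms continuously to extremal metrics in the nearby classes of the segment. These are CSCK, because the Futaki invariants of those classes vanish. They minimize the K-energy \cite{BB17}. So $\inf\calk_z$ is locally bounded in $z$.

(b) \emph{There are a set $W\subset[\frac13,\frac23]$ of positive outer measure and a constant $C$ such that}
\begin{equation}\label{slice}
\inf_{\gamma\in\Gamma}\Big(\max_N(\gamma\cdot\varphi)_z-e_z\big((\gamma\cdot\varphi)_z\big)\Big)\le C\big(\calk_z(\varphi_z)+C_0+1\big)
\end{equation}
\emph{for all $z\in W$ and all $\varphi$.} For each fixed $z$, with $C$ depending on $z$, this is the properness theorem for CSCK classes \cite[Theorem 1.5]{BDL20}. That theorem uses the full connected automorphism group of $N$. The reduced group suffices, since the two differ by isometries of the CSCK metric. The sets of $z$ for which $C=1,2,\dots$ works cover $[\frac13,\frac23]$, so one of them has positive outer measure.

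(c) \emph{If $f\ge0$ is continuous and convex on $[0,1]$ and vanishes at some $z_0\in[\frac13,\frac23]$, then}
\begin{equation}\label{oneD}
\int_0^1fp\,dz\le C\,\calf_\xi(f).
\end{equation}
By approximation and linearity, it is enough to check this for $(z-x)_+$ with $x\ge\frac13$ and for $(x-z)_+$ with $x\le\frac23$. There it follows from $F_\xi>0$ and \eqref{ends}. Since $\calf_\xi$ vanishes on affine functions, it is nonnegative on all convex functions.

Now let $\varphi$ be a compatible potential, and let $\hat e$ be the least concave majorant of $e$. Put
\[
\kappa(z)=\calk_z(\varphi_z)+C_0,\qquad
R=\int_0^1\kappa\,p\,dz+\calf_\xi(-\hat e)+\int_0^1(\hat e-e)\,p\,dz .
\]
The three terms of $R$ are nonnegative. Each $\calk_z$ is invariant under the connected automorphism group of $N$. So by Corollary \ref{affine} and \eqref{Kformula}, both $R$ and $\calk(\varphi)$ are $\Gamma$-invariant. We may therefore assume that
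\[
\max\varphi=0,\qquad D:=D(\varphi)\le\inf_{\gamma\in\Gamma}D(\gamma\cdot\varphi)+1 .
\]
Then $e\le\hat e\le0$, and $\int|e|\,p\,dz=D\int p\,dz$.

\emph{Step 1: for every $\eta\in(0,1)$ there is $C_\eta$ such that}
\begin{equation}\label{defect}
\hat e-e\le\eta\,(\kappa+|e|)+C_\eta\qquad\text{on }[0,1].
\end{equation}
The error in Proposition \ref{concave} involves a sup norm, so we first truncate. The Moser--Trudinger inequality of \cite[Theorem 1.1]{BB22} implies that for each $\Lambda\ge1$ there is $C_\Lambda$ with
\[
\log\Big(\frac1V\int_N\exp(-\Lambda\varphi_z)\,\vartheta_z^d\Big)\le M:=C_\Lambda\,(1+|e(z)|).
\]
The constant is uniform in $z$. Indeed, we can apply the inequality to one integral K\"ahler form dominating all the $\vartheta_z$, and this changes the energy of a nonpositive potential by a bounded factor.

Put $\psi=\max(\varphi_z,-M)$. Then $\frac1V\int\exp(\Lambda(\psi-\varphi_z))\,\vartheta_z^d\le2$. Let $\Ent=\frac1V\int\log(\omega_z^d/\vartheta_z^d)\,\omega_z^d$. Concavity of the functional $e_z$ and Jensen's inequality give
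\[
e_z(\psi)-e(z)\le\frac1V\int_N(\psi-\varphi_z)\,\omega_z^d\le\frac{\Ent+\log2}{\Lambda}.
\]
Since $\varphi_z\le0$, the Chen--Tian formula
\[
\calk_z(\varphi_z)=\Ent+s\,e(z)-\frac1V\sum_{j=0}^{d-1}\int_N\varphi_z\Ric(\vartheta_z)\wedge\omega_z^j\wedge\vartheta_z^{d-1-j}
\]
shows that $\Ent\le\kappa+C|e|$.

On the other hand, $u$ is convex in $z$ and $u_*$ is bounded. So whenever $z=(1-\beta)z_1+\beta z_2$, we have
\[
\psi\ge\varphi_z\ge(1-\beta)(\varphi_{z_1}-C)+\beta(\varphi_{z_2}-C).
\]
Apply Proposition \ref{concave} and take the supremum over $z_1,z_2,\beta$. Using $|\hat e|\le|e|$, we get $e_z(\psi)\ge\hat e-\eps|e|-\eps M-C_\eps$. Altogether
\[
\hat e-e\le\Lambda^{-1}(\kappa+C|e|+1)+\eps(1+C_\Lambda)(1+|e|)+C_\eps .
\]
Choosing first $\Lambda$ and then $\eps$ gives \eqref{defect}.

\emph{Step 2: the last term of \eqref{Kformula} satisfies}
\begin{equation}\label{logterm}
\int_0^1\!\!\int_N\log\frac{u''}{u_*''}\;w\,\omega_z^d\,dz\le C\log(2+D).
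\end{equation}
The expression $\cale(x,z)=V(x)\,e_x(\varphi_z)$ is a polynomial in $x$. Let $\cale_j(z)$ be its $j$th derivative in $x$, evaluated at $x=z$. Each $\cale_j$ is a sum of integrals of $\varphi_z$ against products of $\omega_z$, $\vartheta_z$, $\theta_0$ and $\theta_\infty$. Since $\varphi_z\le0$ and $\theta_i\le C\vartheta_z$, we have $|\cale_j|\le C|e|$. By the chain rule,
\[
\cale_0''-2\cale_1'+\cale_2=\partial_z^2\cale\big|_{x=z}
=\int_N\varphi''\omega_z^d+\int_N\varphi'\,\Delta_{\omega_z}\varphi'\;\omega_z^d\ \le\int_N\varphi''\omega_z^d .
\]
Let $\tilde w=z^2(1-z)^2w$. This function and its derivative vanish at $0$ and $1$, and $|\tilde w|+|\tilde w'|+|\tilde w''|\le Cp$. Integrating by parts, we get
\[
\int_0^1\!\!\int_N\tilde w\,u''\,\omega_z^d\,dz\le C-\int_0^1\big(\tilde w''\cale_0+2\tilde w'\cale_1+\tilde w\,\cale_2\big)\,dz\le C(1+D).
\]
Now apply Jensen's inequality to $\log(z^2(1-z)^2u'')$ and the measure $w\,\omega_z^d\,dz$, whose mass is fixed. Since $\log(z^2(1-z)^2u_*'')$ is integrable, \eqref{logterm} follows.

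\emph{Step 3: we have}
\begin{equation}\label{DR}
D\le C(R+1).
\end{equation}
By Markov's inequality there is $z_0\in W$ with $\kappa(z_0)\le C(R+1)$. For this step only, we replace $\varphi$ by a $\Gamma$-translate. By \eqref{slice} we can arrange that
\[
\max_N\varphi_{z_0}-e(z_0)\le C(R+1).
\]
After subtracting an affine function of $z$, we also have $\hat e\le0$ and $\hat e(z_0)=0$. Then \eqref{oneD} gives $\int|\hat e|\,p\,dz\le CR$, and hence $\int|e|\,p\,dz\le CR$. Since $\hat e$ is monotone on each side of $z_0$, it also gives $\hat e\ge-CR$ at $\frac16$ and at $\frac56$.

Let $a(z)$ be the average of $-u(\cdot,z)$ with respect to a fixed volume form on $N$. This function is concave, and $|a(z)-\max_N\varphi_z|\le C$ by Green's formula. As $e\le\max_N\varphi_z$, it follows that $\hat e\le a+C$. Therefore
\[
a(z_0)\le C(R+1),\qquad a(\tfrac16),\ a(\tfrac56)\ge-C(R+1).
\]
By concavity, $a\le C(R+1)$ on all of $[0,1]$. So the translate has $\max\varphi\le C(R+1)$, and thus $D(\varphi)\le C(R+1)$. This proves \eqref{DR}.

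\emph{Conclusion.} Since $\hat e-e\ge0$ and $\sigma$ is bounded below,
\[
\calf_\xi(-e)=\calf_\xi(-\hat e)+\calf_\xi(\hat e-e)\ge\calf_\xi(-\hat e)-C\int_0^1(\hat e-e)\,p\,dz .
\]
Inserting this, \eqref{defect} and \eqref{logterm} into \eqref{Kformula}, we find
\[
\calk(\varphi)\ge R-C\eta\,(R+D)-C\log(2+D)-C_\eta ,
\]
with $C$ independent of $\eta$. By \eqref{DR}, a small choice of $\eta$ gives $\calk(\varphi)\ge\frac12R-C$. Using \eqref{DR} again, we obtain $D\le C(\calk(\varphi)+C)$, as required.
\end{proof}

\subsection{Bases with vanishing first Chern class}
If $c_1(N)=0$ in real cohomology, then all $s_a$ vanish, and every K\"ahler class contains a Ricci-flat metric by Yau's theorem. This gives

\begin{corollary}\label{CY}
If $c_1(N)=0$ and $(N,\Omega_0,\Omega_\infty)$ is a numerical product, then the Sasaki--Reeb cone has a CSC ray.
\end{corollary}

\begin{example}\label{HK}
Let $N$ be a projective irreducible hyperk\"ahler manifold of dimension $2n$, for instance a K3 surface. If $\Omega_0$ and $\Omega_\infty$ are proportional, we have a numerical product with $I=1$. Otherwise the Beauville--Bogomolov form has signature $(1,1)$ on the plane they span. Then both classes are positive combinations of two isotropic classes $\alpha_1,\alpha_2$ in the closed positive cone, and $\alpha_a^{n+1}=0$ by \cite{Ver96}. So Corollary \ref{CY} applies whenever $\alpha_1$ and $\alpha_2$ are nef. If the ample cone is the whole positive cone of the N\'eron--Severi space, it applies to every polarization of every $\bbp(E_0\oplus E_\infty)$.

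For a K3 surface the last condition means that there is no smooth rational curve. An example is a K3 surface with Picard lattice $\left(\begin{smallmatrix}2&4\\4&2\end{smallmatrix}\right)$, which does not represent $-2$. Here both isotropic rays are irrational.
\end{example}

\begin{example}
Let $N$ be the double cover of $\prod\bbc\bbp^{d_a}$ branched along a smooth member of $|-2K|$, with $\sum d_a\ge3$. Then $c_1(N)=0$. By the Lefschetz theorem for cyclic covers, $H^2(N,\bbr)$ is spanned by the pull-backs $\alpha_a$ of the hyperplane classes. The K\"ahler classes are their positive combinations. So again Corollary \ref{CY} applies to every polarization.
\end{example}

\subsection{Sasaki--Reeb cones with no CSC ray}
Suppose that the summands are line bundles, and that no nonzero holomorphic vector field on $N$ has a zero. Then any torus of automorphisms of $(X,\call)$ acts trivially on $N$, so the torus rotating the summands is maximal. In this case the subcone that we have been using is the whole Sasaki--Reeb cone.

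For ample line bundles $L_0,L_\infty$ on $N$, let $M_n$ be the sphere bundle of $L_0^{-n}\oplus L_\infty^{-n}$. This is a Yamazaki fiber join \cite{BT23}, and corresponds to $\call=\calo(1)$ and $\Omega_i=n\,c_1(L_i)$. Over a K3 surface, \cite[Theorem 3.1]{BHLT22} applies only when the two classes are proportional.

\begin{theorem}\label{K3}
Let $N$ be a K3 surface, and let $L_0,L_\infty$ be ample. The following are equivalent.
\begin{enumerate}
\item $(N,c_1(L_0),c_1(L_\infty))$ is a numerical product.
\item The Sasaki--Reeb cone of $M_n$ has a CSC ray for every $n\ge1$.
\item The Sasaki--Reeb cone of $M_n$ has a CSC ray for infinitely many $n$.
\end{enumerate}
These conditions hold for all ample $L_0,L_\infty$ if and only if $N$ contains no smooth rational curve.
\end{theorem}

\begin{proof}
Corollary \ref{CY} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Suppose that (1) fails. Then the two classes are not proportional, and one of the classes $\alpha_1,\alpha_2$ of Example \ref{HK} is not nef. Say $\alpha_1\cdot B<0$ for an irreducible curve $B$. Then $\alpha_2\cdot B>0$. The Hodge index theorem gives $B^2<0$, so $B$ is a smooth rational curve. We destabilize by a smooth version of the deformation to the normal cone of $B$ \cite{RT06}, with a parameter that depends on $z$.

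Let $\vartheta_z$, $p=V$ and $\calf_\xi$ refer to $M_1$. Here $\sigma=0$ and $\bar S>0$. For $M_n$ they become $n\vartheta_z$, $n^2V$ and $n^2\calf_\xi$. A CSC ray must satisfy $\calf_\xi(z)=0$. By the first paragraph of the proof of Theorem \ref{main}, which uses no product structure, the solutions with $\xi_0+\xi_\infty=1$ form a compact set. This set does not depend on $n$, and the estimates below are uniform on it.

Write $[\vartheta_z]=\lambda_1(z)\alpha_1+\lambda_2(z)\alpha_2$ and $\ell(z)=[\vartheta_z]\cdot B>0$. Eliminating $\lambda_2$, we find
\[
q:=\frac V\ell=\frac{2\,\alpha_1\cdot\alpha_2}{\alpha_2\cdot B}\Big(\lambda_1+|\alpha_1\cdot B|\,\frac{\lambda_1^2}{\ell}\Big).
\]
This is strictly convex, because $\lambda_1$ and $\ell$ are not proportional. Let $\beta$ be the affine function that agrees with $q$ at $0$ and $1$. Then $\beta^2/q-\beta$ vanishes at the endpoints and is positive between them. Since $\calf_\xi(\beta)=0$,
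\begin{equation}\label{negative}
\calf_\xi(\beta^2/q)=-\bar S\int_0^1(\beta^2/q-\beta)\,V\,dz<0 .
\end{equation}

Let $s_B$ be a section defining $B$, fix a metric on $\calo(B)$, and put $f_\tau=\log(|s_B|^2+e^{-\tau})$ for $\tau\ge1$. We have $-C\vartheta_z\le dd^cf_\tau\le Ce^\tau\vartheta_z$. So for small $\eps>0$, the function $\varphi^\tau_z=\eps\beta(z)f_\tau$ is a compatible potential on $M_1$ for all $\tau$, with $u''=u_*''$. Its energy $e^\tau$ satisfies
\[
Ve^\tau=\eps\beta\int f_\tau\vartheta_z^2-\eps^2\beta^2\int df_\tau\wedge d^cf_\tau\wedge\vartheta_z+\frac{\eps^3\beta^3}3\int f_\tau(dd^cf_\tau)^2 .
\]
The first integral is bounded. Integration in the direction normal to $B$ shows that the second is
\[
\ell\int_0^1\frac{x\,dx}{(x+\exp(-\tau))^2}+O(1)=\tau\ell+O(1).
\]
The third is $O(\tau)$, since $|f_\tau|\le C\tau$ and $(dd^cf_\tau)^2$ has bounded total variation. Hence
\[
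\calf_\xi(-e^\tau)=\tau\big(\eps^2\calf_\xi(\beta^2/q)+O(\eps^3)\big)+O(1).
\]
By \eqref{negative} we can fix $\eps$ so that this is at most $-\delta\tau+C$, with $\delta>0$.

On $M_n$ we use the potentials $n\varphi^\tau$. Since $c_1(N)=0$, the K-energy of a slice is its entropy relative to the Ricci-flat volume form, up to a constant. It is unchanged by the scaling, and it is at most $2\tau+C$. Now \eqref{Kformula} gives
\[
n^{-2}\,\calk(n\varphi^\tau)\le C\tau+n(-\delta\tau+C).
\]
For $n>C/\delta$ this tends to $-\infty$ with $\tau$. By Theorem \ref{lower} there is no CSC ray, so (3) fails.

If $N$ has no smooth rational curve, then (1) always holds by Example \ref{HK}. If $B$ is such a curve, choose two independent ample classes in the plane spanned by $B$ and an ample class. As $B^2<0$, one of the two isotropic classes of this plane is negative on $B$. The argument above then shows that (3) fails.
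\end{proof}

\appendix
\section{Projective bundles with three summands}

Here we show that the restriction to two summands is needed, even over a Riemannian product.

\begin{theorem}\label{three}
There are a Ricci-flat manifold $N_1$, a positive K\"ahler--Einstein manifold $N_2$, line bundles $E_0,E_1,E_2$ on $N_1\times N_2$, and a polarization of $\bbp(E_0\oplus E_1\oplus E_2)$ with the following properties. The three classes \eqref{classes} are positive combinations of the K\"ahler classes of the two factors, and the Sasaki--Reeb cone has no CSC ray.
\end{theorem}

The proof lets $\dim N_1\to\infty$, which turns the Sasaki weights into exponentials; such a limit is used in \cite{ALP26} to prove existence. In the limit problem a semistable weight must optimize an entropy, as in Inoue's work \cite{Ino21}.

\begin{proof}
Let $N_1\subset\bbc\bbp^{d_1+1}$ be a smooth hypersurface of degree $d_1+2$. Let $N_2\subset\bbc\bbp^{d_2+1}$ be the Fermat hypersurface of degree $d_2+1$, with $d_2=1025$. It is K\"ahler--Einstein \cite{Tia87}, with anticanonical bundle $\calo(1)$. Neither manifold has holomorphic vector fields. For a large integer $T$ and $n=\lceil e^T\rceil$, take
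\[
E_0=\calo(-nT^2,-nd_2),\quad E_1=\calo,\quad E_2=\calo(1,0),\quad k=T^2,\quad A=\calo(2T^2,2d_2).
\]
With $(w_0,w_1,w_2)=(n+2T^{-2},\,2T^{-2},\,T^{-2})$, the classes \eqref{classes} are
\[
\Omega_0=w_0\,(T^2,d_2),\qquad\Omega_1=w_1\,(T^2,d_2),\qquad\Omega_2=w_2\,(T^2,2d_2).
\]
They are ample, so $\call$ is ample. The Sasaki--Reeb cone is $\bbr^3_{>0}$.

\emph{Step 1: a necessary condition.} Write $\xi(x)=\sum\xi_ix_i$, $(\lambda_1,\lambda_2)=\sum x_i\Omega_i$ and $P=\lambda_1^{d_1}\lambda_2^{d_2}$. Let $f$ be smooth and convex on the triangle $\{x\ge0,\ \xi(x)=1\}$. For $\tau\ge0$, the function $u=\sum x_i\log x_i+\tau f$ is the Legendre transform of $\log\Phi$ for a radial potential $\Phi(\rho_0,\rho_1,\rho_2)$. The transverse metric is given by the generalized Calabi ansatz, and its scalar curvature is $d_2/\lambda_2-P^{-1}(Pu^{ij})_{ij}$ \cite{ACGT11}. Integration by parts as in Proposition \ref{formula} gives
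\[
\frac{d\calk}{d\tau}=\sum_i\int_{x_i=0}fP+\int f\Big(\frac{d_2}{\lambda_2}-\bar S\Big)P-\int u^{ij}f_{ij}P ,
\]
where the measures are $dx/(d\xi\,dx_i)$ and $dx/d\xi$. If the ray of $\xi$ is CSC, then by Theorem \ref{lower} the first two terms have nonnegative sum.

Extend $f$ homogeneously with degree one, put $z_i=w_ix_i$, and project radially onto $\Delta=\{z\ge0,\ z_0+z_1+z_2=1\}$. Let $dl_i$ be the Lebesgue probability measure on the side $z_i=0$, and put
\[
Q=(1+z_2)^{d_2},\qquad d\mu=Q\,dz_1dz_2,\qquad d\varsigma=\sum_iw_iQ\,dl_i+\frac{d\mu}{1+z_2}.
\]
These measures do not depend on $d_1$. With $m=d_1+d_2+2$, the condition says that there is $c\in\bbr$ such that
\begin{equation}\label{semi}
\int_\Delta f\,\xi^{-m-1}d\varsigma\ge c\int_\Delta f\,\xi^{-m-2}d\mu\qquad\text{for all continuous convex }f .
\end{equation}

\emph{Step 2: the limit $d_1\to\infty$.} Fix $T$, and suppose that \eqref{semi} has a solution $(\xi,c)$ for infinitely many $m$. Normalize $\max_\Delta\xi=1$. The choice $f=-1$ shows that $c>0$, and $f=\xi^{m+1}$ shows that $c$ is bounded above. The divergence theorem and the choice $f=-1$ give
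\[
(m+1)\,|\nabla\xi|\int\xi^{-m-2}d\mu\le C\int\xi^{-m-1}d\varsigma\le Cc\int\xi^{-m-2}d\mu .
\]
So the affine functions $m(\xi-1)$ are bounded. Passing to a subsequence, we find $v=v_1z_1+v_2z_2$ and $\gamma\in\bbr$ such that, for all continuous convex $f$,
\begin{equation}\label{limit}
\sum_iw_i\int fe^{-v}Q\,dl_i\ \ge\ \int_\Delta f\Big(\gamma+\frac{z_2}{1+z_2}\Big)e^{-v}d\mu .
\end{equation}
It remains to show that \eqref{limit} has no solution $(v,\gamma)$ when $T$ is large. Suppose that it has solutions along a sequence $T\to\infty$.

\emph{Step 3: $v_i/T\to1$ and $T\gamma\to2$.} For $a>1$, take $f=\exp(v-aT(z_1+z_2))$ and rescale $z_1,z_2$ by $aT$. The side $z_0=0$ contributes an exponentially small amount, and we get $T\gamma\le3a-1/a+o(1)$. Hence $\limsup T\gamma\le2$.

Next take $f=-1$. Keeping only the side $z_0=0$, and integrating in the direction of $z_i$, we get
\[
e^T\int e^{-v}dl_0\le C\int_\Delta e^{-v}dz_1dz_2\le C\max(1,e^{v_i})\int e^{-v}dl_0\qquad(i=1,2),
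\]
with $C$ independent of $T$. So $v_i\ge T-C$. Keeping instead the other two sides, and rescaling $z_i$ by $v_i$, we get
\[
T\gamma\ge(1+o(1))\,\frac{2v_1+v_2}T-(1+o(1))\,\frac T{v_2}.
\]
The function $2a_1+a_2-1/a_2$ is strictly increasing in each variable and equals $2$ at $(1,1)$. The claim follows.

\emph{Step 4: the contradiction.} Let $d\nu_T=T^4w_0e^{-v}Q\,dl_0$, and let $f$ be convex and homogeneous of degree one in $(z_1,z_2)$. Multiply \eqref{limit} by $T^4$ and rescale by $T$. By Step 3 and dominated convergence,
\[
\liminf\int f\,d\nu_T\ \ge\ \int_{\bbr_{\ge0}^2}f(\zeta)\,(2+\zeta_2)\,e^{-\zeta_1-\zeta_2}d\zeta-2f(0,1)-f(1,0).
\]
The right side equals $\pm2$ for $f=\pm z_1$ and for $f=\pm z_2$, and it equals $\frac12$ for $f=|z_1-z_2|$. On the side $z_0=0$ we have $z_1+z_2=1$. So the mass of $\nu_T$ tends to $4$, the mean of $z_2$ tends to $\frac12$, and
\[
\liminf\int|2z_2-1|\,d\nu_T\ge\tfrac12 .
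\]
On the other hand, the logarithm of the density of $\nu_T$ has second derivative at most $-d_2/4$ in $z_2$. By the Brascamp--Lieb inequality, the variance of $z_2$ is at most $4/d_2$. Therefore
\[
\limsup\int|2z_2-1|\,d\nu_T\le\frac{16}{\sqrt{d_2}}<\frac12 .
\]
This is a contradiction. The theorem follows by choosing first $T$ and then $d_1$ large.
\end{proof}

\end{document}
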